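\documentclass[11pt]{article}

\usepackage[a4paper,margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumitem}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{question}[theorem]{Question}
\numberwithin{equation}{section}

\newcommand{\ind}{\operatorname{ind}}
\newcommand{\pc}{\operatorname{pc}}
\newcommand{\Var}{\operatorname{Var}}
\newcommand{\E}{\mathbb E}
\newcommand{\Prob}{\mathbb P}
\newcommand{\cF}{\mathcal F}
\newcommand{\cR}{\mathcal R}
\newcommand{\pan}{\mathrm{pan}}
\newcommand{\eps}{\varepsilon}

\begin{document}

\title{Pancyclicity of graphs perturbed by an exchangeable random graph}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
For every connected graph $F$, we find the minimum degree at which adding a uniformly random $F$-factor makes a graph Hamiltonian, or pancyclic, and we find the limiting probability inside the critical window. This answers a question of Mao, Yuan and Zhou, who had settled the case of complete $F$. The result comes from a theorem about any random graph whose law is invariant under relabelling: among hosts of minimum degree at least $d$, with $d/n$ bounded away from $0$ and $1/2$, the graph $K_{d,n-d}$ minimises the probability of both properties up to $o(1)$. For Hamiltonicity the same comparison holds for all $d\to\infty$, at the cost of a factor $1+o(1)$ in the degree. We also obtain the sharp threshold for Hamiltonicity of dense graphs perturbed by $G(n,p)$.
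\end{abstract}

\section{Introduction}

A graph on $n$ vertices is \emph{Hamiltonian} if it has a cycle of length $n$, and \emph{pancyclic} if it has cycles of all lengths from $3$ to $n$. Either high degrees or randomness can force a Hamilton cycle. Dirac~\cite{Dirac} showed that minimum degree $n/2$ is enough. P\'osa~\cite{Posa} showed that, for large $C$, the graph $G(n,C\log n/n)$ is Hamiltonian \emph{with high probability} (w.h.p.), that is, with probability tending to $1$.

Bohman, Frieze and Martin~\cite{BFM} combined the two assumptions. They proved that if a \emph{host} graph $H$ has $\delta(H)\ge an$, then $H\cup G(n,C/n)$ is Hamiltonian w.h.p.\ for some $C=C(a)$. The sharp threshold was found by Espuny D\'iaz and Razafindravola~\cite{ER} for $a=1/2-o(1)$ and by Ma and Yan~\cite{MY} for $a=o(1)$. The case of constant $a$ is recorded as open in~\cite{MY}.

Espuny D\'iaz and Gir\~ao~\cite{EG} replaced $G(n,p)$ by a random regular graph. For a random perfect matching they showed that the critical minimum degree is $(\sqrt2-1+o(1))n$. For a random $2$-regular graph, Dragani\'c and Keevash~\cite{DK} showed that it is $(1+o(1))\sqrt{n\log n/2}$.

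Now let $F$ be a connected graph on $m\ge2$ vertices, let $m$ divide $n$, and let $\cF$ be a uniformly random $F$-factor on $V(H)$. Write $\alpha^*(F)$ for the infimum of those $a$ for which $\delta(H)\ge an$ implies that $H\cup\cF$ is Hamiltonian w.h.p., and $\alpha^*_{\pan}(F)$ for the corresponding number for pancyclicity. Let $\pc(G)$ be the least number of vertex-disjoint paths covering $G$, where a single vertex counts as a path, and let $\ind(G)$ be the independence number. Let $S_x\subseteq V(F)$ contain each vertex independently with probability $x$, and put
\[
\Psi_F(x)=\E\,\pc(F-S_x),\qquad \Phi_F(x)=\E\,\ind(F-S_x).
\]
Mao, Yuan and Zhou~\cite{MYZ} showed that the equations $\Psi_F(x)=mx$ and $\Phi_F(x)=mx$ have unique roots $\tau_{\pc}(F)$ and $\tau_{\ind}(F)$ in $(0,1)$, and that
\[
\tau_{\pc}(F)\le\alpha^*(F)\le\alpha^*_{\pan}(F)\le\tau_{\ind}(F).
\]
The outer terms agree when $F$ is complete, which proved a conjecture from~\cite{EG}. They agree for no other $F$, and this led to the following question.

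\begin{question}[{\cite[Question 6.2]{MYZ}}]
What are $\alpha^*(F)$ and $\alpha^*_{\pan}(F)$ when $F$ is connected but not complete, and in particular when $F=P_3$?
\end{question}

Our first theorem answers this and describes the critical window.

\begin{theorem}\label{thm:factor}
For every connected graph $F$ on $m\ge2$ vertices,
\[
\alpha^*(F)=\alpha^*_{\pan}(F)=\tau_{\pc}(F).
\]
Moreover, there is $\sigma_F>0$ such that, for fixed $t\in\mathbb R$ and $d=\tau_{\pc}(F)n+(t+o(1))\sqrt n$,
\[
\min_{\delta(H)\ge d}\Prob(H\cup\cF\text{ is Hamiltonian})\longrightarrow\frac1{\sqrt{2\pi}}\int_{-\infty}^{t/\sigma_F}e^{-u^2/2}\,du .
\]
The same limit holds for pancyclicity.
\end{theorem}

For the path on $m$ vertices, $\Psi_{P_m}(x)=m(1-x)-(m-1)(1-x)^2$, so both thresholds equal $1/(1+\sqrt m)$. For $P_3$ this is $(\sqrt3-1)/2\approx0.366$, whereas $\tau_{\ind}(P_3)\approx0.42$.

The proof uses only the symmetry of $\cF$. Call a random graph $\cR$ on an $n$-set $V$ \emph{exchangeable} if its law is invariant under all permutations of $V$. Examples include random $F$-factors, $G(n,p)$, random regular graphs, and a uniformly random copy of any fixed graph. For $2\le d\le n/2$ define
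\[
q_{\cR}(d)=\Prob\bigl(\pc(\cR-A)\le d\bigr),
\]
where $A$ is any $d$-subset of $V$. Our general theorem says that the complete bipartite graph is the worst host for every such $\cR$.

\begin{theorem}\label{thm:dense}
Let $\cR$ be an exchangeable random graph on $n$ vertices.
\begin{enumerate}[label=\textup{(\roman*)}]
\item For $2\le d\le n/2$, the graph $K_{d,n-d}\cup\cR$ is Hamiltonian with probability exactly $q_{\cR}(d)$.
\item For every $\alpha>0$ there are $c>0$ and $n_0$, independent of $\cR$, such that if $n\ge n_0$, $\alpha n\le d\le(1/2-\alpha)n$ and $\delta(H)\ge d$, then
\[
\Prob(H\cup\cR\text{ is pancyclic})\ge q_{\cR}(d)-e^{-c\sqrt n}.
\]
\end{enumerate}
\end{theorem}

With a little room in the degree, the comparison extends to the whole range of $d$, however small $d$ is compared with $n$.

\begin{theorem}\label{thm:all}
For every $\gamma>0$ there are $c>0$ and $d_0$ with the following property. If $\cR$ is an exchangeable random graph on $n$ vertices, $d_0\le d\le n/2$ and $\delta(H)\ge(1+\gamma)d$, then
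\[
\Prob(H\cup\cR\text{ is Hamiltonian})\ge q_{\cR}(d)-e^{-c\sqrt d}.
\]
\end{theorem}

Theorem~\ref{thm:dense} also settles the range between~\cite{ER} and~\cite{MY}. For $\lambda\ge0$ put $f_b(s)=e^{-\lambda s}\sum_{i<b}(\lambda s)^i/i!$ and
\[
m_2(\lambda)=\min_{0\le s\le1}\Bigl\{2-f_3(s)-f_3(f_2(s))+\frac\lambda2f_2(s)f_2(f_2(s))\Bigr\}.
\]

\begin{corollary}\label{cor:gnp}
Fix $0<a<1/2$. The equation $m_2((1-a)C)=(1-2a)/(1-a)$ has a unique solution $C=C_a>0$. If $C>C_a$ and $\delta(H)\ge an$, then $H\cup G(n,C/n)$ is pancyclic w.h.p. If $C<C_a$ and $d=\lceil an\rceil$, then w.h.p.\ $K_{d,n-d}\cup G(n,C/n)$ is not Hamiltonian.
\end{corollary}

The idea behind both general theorems is that the set $A$ in the definition of $q_{\cR}(d)$ may be chosen to suit $H$. With probability $q_{\cR}(d)$, the graph $\cR-A$ is covered by $d$ paths. By exchangeability, the vertices along these paths form a uniformly random arrangement of $V\setminus A$. So it is enough to find a set $A$ that can connect randomly placed ends. When $d$ is linear, linear programming duality provides one, unless $H$ is close to containing $K_{d,n-d}$, in which case we argue directly. When $d$ is small, an end may have no neighbour in $A$, and we move it by rotations until it has one.

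The upper bound in~\cite{MYZ} comes from a Chv\'atal--Erd\H{o}s type criterion, which sees the random graph through its independence number. We work with the path cover itself. Several of our ingredients have earlier sources. The bipartite obstruction appears in~\cite{BFM,EG}, and its path-cover form is from~\cite{MYZ}. Lemma~\ref{lem:LP} is a fractional stability version of the bipartite case of Koml\'os's tiling theorem~\cite{Komlos}. Lemma~\ref{lem:absorb} uses the absorbing method of R\"odl, Ruci\'nski and Szemer\'edi~\cite{RRS}, which was applied to these models in~\cite{EG}. Performing P\'osa rotations~\cite{Posa} while gradually revealing a random permutation is an idea from~\cite{DK}.

Section~\ref{sec:parameters} reduces the problem to linear forests and derives Theorem~\ref{thm:factor} and Corollary~\ref{cor:gnp} from Theorem~\ref{thm:dense}. Section~\ref{sec:forests} contains the probabilistic tools. Theorem~\ref{thm:dense}(i) is proved in Section~\ref{sec:lower}, and Theorems~\ref{thm:dense}(ii) and~\ref{thm:all} are proved in Section~\ref{sec:upper}. Section~\ref{sec:concluding} says what remains open.

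\section{The parameters}\label{sec:parameters}

Throughout, $H$ and $\cR$ have vertex set $V$, and $N(v)$ is the neighbourhood of $v$ in $H$. We write $a\ll b$ to mean that $a$ is sufficiently small in terms of $b$. A \emph{linear forest} is a vertex-disjoint union of paths. Each path has two \emph{ends}, which coincide if it has one vertex. If $A\subseteq V$ and $L$ is a linear forest with $n-|A|$ vertices, then $L_A$ denotes the image of $L$ under a uniformly random bijection $V(L)\to V\setminus A$. We call the vertices of $L$ \emph{positions} and their images \emph{labels}.

Every graph $G$ and vertex $v$ satisfy
\begin{equation}\label{eq:lip}
|\pc(G)-\pc(G-v)|\le1 .
\end{equation}
In particular, $q_{\cR}(d)$ is non-decreasing in $d$. The next lemma is the only point in the upper bounds at which $\cR$ is used.

\begin{lemma}\label{lem:reduce}
Let $A\subseteq V$, put $j=d+\bigl||A|-d\bigr|$, and suppose that $j\le n-|A|$. Let $\mathcal P$ be an increasing graph property. Suppose that $\Prob(H\cup L_A\in\mathcal P)\ge1-\beta$ for every linear forest $L$ with $n-|A|$ vertices and $j$ paths. Then $\Prob(H\cup\cR\in\mathcal P)\ge q_{\cR}(d)-\beta$.
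\end{lemma}

\begin{proof}
Compare $A$ with a $d$-set that contains it or is contained in it. By~\eqref{eq:lip}, we have $\pc(\cR-A)\le j$ with probability at least $q_{\cR}(d)$. In that event $\cR-A$ has a spanning linear forest $L$ with exactly $j$ paths. Now apply an independent uniformly random permutation of $V\setminus A$ to $\cR$. This preserves the law of $\cR$ and turns $L$ into $L_A$.
\end{proof}

We next derive the two applications from Theorem~\ref{thm:dense}.

\begin{proof}[Proof of Theorem~\ref{thm:factor}]
Write $\tau=\tau_{\pc}(F)$ and $\rho=\Psi_F'(\tau)/m$. The proof of~\cite[Proposition 2.1]{MYZ} shows that $\Psi_F'<m$ on $(0,1)$, so $\rho<1$. Since $F$ has an edge, $m\tau=\Psi_F(\tau)<m(1-\tau)$, so $\tau<1/2$. By Theorem~\ref{thm:dense} and the monotonicity of $q_{\cF}$, it suffices to show that $q_{\cF}(d)$ has the stated limit.

Fix an $F$-factor $R$ on $V$ and give the vertices independent uniform marks in $[0,1]$. Let $A_k$ consist of the $k$ vertices with the smallest marks. By~\eqref{eq:lip}, $\pc(R-A_k)-k$ is non-increasing in $k$. If $k^*$ is the first $k$ for which it is non-positive, then $q_{\cF}(d)=\Prob(k^*\le d)$.

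Let $Y(x)$ be the number of marks in $[0,x]$, and let $X(x)=\pc(R-A_{Y(x)})$. These are sums of $n/m$ independent, identically distributed, bounded terms, and their means are $nx$ and $n\Psi_F(x)/m$. Hence
\[
\xi=\frac{X(\tau)-\tau n}{\sqrt n}\qquad\text{and}\qquad\zeta=\frac{Y(\tau)-\tau n}{\sqrt n}
\]
are asymptotically jointly normal with mean zero. For fixed $u$ and $x=\tau+u/\sqrt n$, the increments $X(x)-X(\tau)$ and $Y(x)-Y(\tau)$ have variance $O(\sqrt n)$. Therefore
\[
\frac{X(x)-Y(x)}{\sqrt n}=\xi-\zeta-(1-\rho)u+o(1),\qquad
\frac{Y(x)-\tau n}{\sqrt n}=\zeta+u+o(1),
\]
where the errors tend to zero in probability. Both left-hand sides are monotone in $u$, so the estimates are uniform on bounded intervals. The first expression changes sign at $u=(\xi-\zeta)/(1-\rho)+o(1)$. Substituting this in the second gives
\[
\frac{k^*-\tau n}{\sqrt n}=\frac{\xi-\rho\zeta}{1-\rho}+o(1).
\]
The right-hand side is asymptotically normal with mean zero and variance
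\[
\sigma_F^2=\frac{\Var\bigl(\pc(F-S_\tau)-\rho|S_\tau|\bigr)}{m(1-\rho)^2}.
\]
This is positive because $\pc(F-S)$ is not an affine function of $|S|$: it equals $0$, $1$ and $1$ when $F-S$ is empty, a vertex and an edge, respectively.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:gnp}]
Salez~\cite[Theorem 1]{Salez} proved that w.h.p.\ a largest subgraph of $G(N,\lambda/N)$ with maximum degree at most $2$ has $(m_2(\lambda)+o(1))N$ edges. The expected number of cycles of each fixed length in $G(N,\lambda/N)$ is bounded, so w.h.p.\ such a subgraph has $o(N)$ cycles. Thus w.h.p.
\[
\pc(G(N,\lambda/N))=(1-m_2(\lambda)+o(1))N.
\]
The function $m_2$ is continuous and $m_2(0)=0$. It is less than $1$ because of isolated vertices, and it tends to $1$ because $\pc\le\ind$. It is also strictly increasing. Indeed, choose one end from each path of a minimum path cover. An independent copy of $G(N,\eps/N)$ w.h.p.\ has a matching of linear size on these ends, and each matching edge merges two paths.

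So $C_a$ is well defined. Taking $d=\lceil an\rceil$ and $N=n-d$, we find that $q_{G(n,C/n)}(d)$ tends to $1$ if $C>C_a$ and to $0$ if $C<C_a$. Now apply Theorem~\ref{thm:dense}.
\end{proof}

\section{Random linear forests}\label{sec:forests}

We use Chernoff's bounds for binomial and hypergeometric variables. They also apply, by stochastic domination, to sums of indicators whose conditional probabilities given the past are bounded on the appropriate side. The following is Azuma's inequality for the martingale that reveals one value at a time; see~\cite[Chapter 2]{JLR} for these tools.

\begin{lemma}\label{lem:azuma}
Let $\varphi$ be a uniformly random injection between two finite sets, or a pair of independent such injections, with domain of total size $k$. If $f(\varphi)$ changes by at most $b$ when $\varphi$ is altered at no more than two points, then $\Prob(|f-\E f|\ge t)\le2\exp(-t^2/(2b^2k))$.
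\end{lemma}

For disjoint $S,T\subseteq V$, let $\nu(S,T)$ be the size of a largest matching of $H$ between $S$ and $T$. Fix $0<\eps<1$, let $d$ be large, and put $k=\lfloor\eps d\rfloor$. For disjoint sets $A,Y\subseteq V$ with $|A|=d$ and $|Y|\ge k$, define
\[
\beta_\eps(A,Y)=\Prob\bigl(\nu(S,T)<(1-\eps)k\bigr),
\]
where $S\subseteq A$ and $T\subseteq Y$ are independent uniformly random $k$-sets. When this probability is small, $A$ can connect most of a family of paths with random ends in $Y$.

\begin{lemma}\label{lem:link}
Take $d$ disjoint paths outside $A$, and label their ends by a uniformly random injection into $Y$. With probability at least $1-4\beta_\eps(A,Y)/\eps$, we can add edges of $H$ between $A$ and the ends so that the paths and $A$ together form a linear forest with at most $5\eps d$ paths.
\end{lemma}

\begin{proof}
Orient the paths and put $\ell=\lfloor d/k\rfloor\le2/\eps$. Fix disjoint families $\mathcal P_1,\dots,\mathcal P_\ell$ of $k$ paths each, and choose disjoint $k$-sets $A_1,\dots,A_\ell\subseteq A$ uniformly at random. Add a largest matching from $A_i$ to the first vertices of $\mathcal P_i$ for each $i\le\ell$, and from the last vertices of $\mathcal P_i$ to $A_{i+1}$ for each $i<\ell$. The result is a linear forest. With the stated probability, all $2\ell-1$ matchings have at least $(1-\eps)k$ edges. The number of paths is then at most $2d-(1-\eps)(2d-3k)\le5\eps d$.
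\end{proof}

We obtain suitable sets $A$ from fractional matchings. Let $U,W\subseteq V$ satisfy either $W\subseteq U$ or $W\cap U=\emptyset$. Put $N=|U|-d$ in the first case and $N=|U|$ in the second, and assume that $N\ge d$. Let $\mu$ be a probability distribution on the pairs $(v,a)\in U\times W$ with $va\in E(H)$, and let $\mu_1,\mu_2$ be its marginals, extended by zero to $V$. We call $\mu$ \emph{$K$-balanced} if, for all $v\in U$ and $a\in W$,
\[
d\mu_2(a)\le1,\qquad N\mu_1(v)+d\mu_2(v)=1,\qquad \mu(v,a)\le\frac{K\mu_1(v)}{|W|}.
\]

\begin{lemma}\label{lem:sample}
Fix $K$ and $\eps$, and let $\mu$ be $K$-balanced. Let $A^*$ contain each $a\in W$ independently with probability $d\mu_2(a)$. Obtain a $d$-set $A\subseteq W$ from $A^*$ by adding or deleting $\bigl||A^*|-d\bigr|$ vertices. Then, with probability tending to $1$ as $d\to\infty$, we have $\beta_\eps(A,U\setminus A)\le e^{-cd}$, where $c=c(\eps)>0$.
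\end{lemma}

\begin{proof}
Form $S^*$ by keeping each vertex of $A^*$ with probability $k/d$, and $T^*$ by keeping each vertex of $U\setminus A^*$ with probability $k/N$. Then different vertices behave independently, and $v$ lies in $S^*$ with probability $k\mu_2(v)$ and in $T^*$ with probability $k\mu_1(v)$. Give each pair $(v,a)\in T^*\times S^*$ the weight
\[
w(v,a)=\frac{\mu(v,a)}{k\mu_1(v)\mu_2(a)},
\]
and let $w(x)$ be the total weight at $x$. The expected total weight of all pairs is $k$. Given that $v\in T^*$, the variable $w(v)$ has mean $1$ and variance at most $\sum_ak\mu_2(a)w(v,a)^2$. Hence
\[
\E\sum_{v\in T^*}(w(v)-1)^2\le\sum_{v,a}\frac{\mu(v,a)^2}{\mu_1(v)\mu_2(a)}\le\frac K{|W|}\sum_{v,a}\frac{\mu(v,a)}{\mu_2(a)}\le K,
\]
where the sums run over the support of $\mu$. The same bound holds for $S^*$. By Cauchy--Schwarz, $\E\sum_{x\in S^*\cup T^*}|w(x)-1|\le2\sqrt{Kk}$. The values $w(x)$ on any vertex cover sum to at least the total weight, so K\H{o}nig's theorem gives $\E\,\nu(S^*,T^*)\ge k-2\sqrt{Kk}$.

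Now sample from $A$ and $U\setminus A$ at the same two rates, reusing the earlier choice for each vertex that has not changed sides. Then add or delete random vertices to make both samples have size $k$. Given $A$, this produces independent uniformly random $k$-sets $S\subseteq A$ and $T\subseteq U\setminus A$. The expected value of $|S^*\setminus S|+|T^*\setminus T|$ is at most $\sqrt d+2\sqrt k$. Thus the non-negative variable $k-\nu(S,T)$ has mean $O_K(\sqrt d)$. By Markov's inequality, with probability tending to $1$ the set $A$ satisfies $\E[k-\nu(S,T)\mid A]\le\eps k/2$. For such $A$, Lemma~\ref{lem:azuma} gives the result.
\end{proof}

\section{The lower bound}\label{sec:lower}

The following argument is the obstruction from~\cite{MYZ}, together with its converse.

\begin{proof}[Proof of Theorem~\ref{thm:dense}(i)]
Let $A$ be the part of $K_{d,n-d}$ of size $d$. Removing $A$ from a Hamilton cycle leaves at most $d$ paths, and these cover $\cR-A$. Conversely, suppose that $\pc(\cR-A)\le d$. Since $n-d\ge d$, we can cover $\cR-A$ by exactly $d$ paths. Alternating them with the vertices of $A$ gives a Hamilton cycle.
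\end{proof}

\section{The upper bound}\label{sec:upper}

The first two subsections prove Theorem~\ref{thm:dense}(ii). In them we assume that $1/n\ll\eta\ll\alpha$, that $\alpha n\le d\le(1/2-\alpha)n$, and that $\delta(H)\ge d$. We call $H$ \emph{extremal} if there is a set $I$ with
\[
|I|\ge n-d-\eta^4n\qquad\text{and}\qquad\Delta(H[I])\le\eta^4n.
\]
The third subsection treats small $d$ and proves Theorem~\ref{thm:all}.

\subsection{Non-extremal hosts}

Put $\eps_1=\alpha\eta^4/4$.

\begin{lemma}\label{lem:LP}
If $H$ is not extremal, then there is a $(1/\eps_1)$-balanced distribution $\mu$ with $U=W=V$ such that $d\mu_2(v)\le1-\eps_1/2$ for all $v$.
\end{lemma}

\begin{proof}
Put $x=d/n$ and $s=\lceil\eps_1n\rceil$. For $v\in V$ and $\Gamma\subseteq N(v)$ with $|\Gamma|\ge s$, define vectors in $\mathbb R^V$ by
\[
c_{v,\Gamma}=(1-x)\mathbf 1_{\{v\}}+\frac x{|\Gamma|}\mathbf 1_\Gamma,
\qquad
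b=\mathbf 1_V-\eps_1\sum_{v}c_{v,N(v)} .
\]
Since $\delta(H)\ge d$, every coordinate of $b$ lies in $[1-2\eps_1,1]$.

Suppose that $b$ is not a non-negative combination of the vectors $c_{v,\Gamma}$. By Farkas' lemma there is $y$ with $y\cdot b>0$ and $y\cdot c_{v,\Gamma}\le0$ for all $v,\Gamma$. Scale $y$ so that its largest coordinate is $y(v_0)=1$, and let $I=\{v:y(v)>0\}$. The constraints imply that $\Delta(H[I])<s$, and that fewer than $s$ neighbours $u$ of $v_0$ have $y(u)>-(1-x)/x$. Therefore
\[
0<y\cdot b\le|I|-(1-2\eps_1)(d-s)\frac{n-d}d\le|I|-(n-d-\eta^4n).
\]
So $H$ is extremal, a contradiction.

Hence $\mathbf 1_V=\sum\lambda_{v,\Gamma}c_{v,\Gamma}$ with all $\lambda_{v,\Gamma}\ge0$ and $\lambda_{v,N(v)}\ge\eps_1$. Summing coordinates shows that $\sum\lambda_{v,\Gamma}=n$. Choose $(v,\Gamma)$ with probability $\lambda_{v,\Gamma}/n$, then choose $a\in\Gamma$ uniformly, and let $\mu$ be the law of $(v,a)$. Then $(n-d)\mu_1(v)+d\mu_2(v)=1$, $\mu(v,a)\le\mu_1(v)/s$ and $\mu_1(v)\ge\eps_1/n$, as required.
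\end{proof}

An edge of a graph $G$ \emph{serves} a pair $(x,y)$ of possibly equal vertices if it can be written as $uv$ with $xu,yv\in E(G)$. A path with ends $x,y$ can be \emph{inserted} between the ends of any edge that serves $(x,y)$ and is disjoint from the path.

\begin{lemma}\label{lem:absorb}
Let $1/n\ll\zeta$. Suppose that an $n$-vertex graph $G$ has a spanning linear forest $J$ with at most $\zeta n/4$ paths. Suppose also that $J$ contains a matching $M$ such that every pair of vertices is served by at least $\zeta n$ edges of $M$. Then $G$ is pancyclic.
\end{lemma}

\begin{proof}
Note that $\delta(G)\ge\zeta n$. For $3\le\ell\le\zeta n/2$, choose a path on $\ell-2$ vertices greedily. Some edge of $M$ serves its ends and avoids it, which gives a cycle of length $\ell$.

Keeping each edge of $M$ with probability $n^{-1/2}$ shows that there is $M_0\subseteq M$ with $|M_0|\le\sqrt n$ such that every pair is served by at least $1/\zeta$ edges of $M_0$. Join the edges of $M_0$ cyclically through $|M_0|$ further edges of $M$, chosen greedily. This gives a cycle $C\supseteq M_0$ with at most $4\sqrt n$ vertices.

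The forest $J-V(C)$ has at most $\zeta n/3$ paths. As long as the ends of one of its paths are served by an edge of $M$ lying on another, insert the first path there. Each step reduces the number of paths by one and removes one edge of $M$. So at most $\zeta n/2$ edges of $M$ are lost in all, including those on $C$. When no further step is possible, each path contains at least $\zeta n/2$ edges of $M$, and so at most $1/\zeta$ paths remain.

Given $|C|\le\ell\le n$, choose at most one subpath from each remaining path, with $\ell-|C|$ vertices in total. Inserting these at distinct edges of $M_0$ gives a cycle of length $\ell$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:dense}(ii) for non-extremal $H$]
Put $\zeta=\alpha^3\eps_1^2/40$ and $\eps=\zeta/20$, and apply Lemma~\ref{lem:sample} to the distribution from Lemma~\ref{lem:LP}. Each vertex expects at least $\eps_1d/2$ neighbours outside $A^*$. So, by Chernoff's bound, we can fix a $d$-set $A$ such that $\beta_\eps(A,V\setminus A)\le e^{-cd}$ and every vertex has at least $\eps_1d/4$ neighbours outside $A$.

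Let $L$ be a linear forest with $n-d$ vertices and $d$ paths. It has $n-2d$ edges, so it contains a matching $M$ with at least $\alpha n$ edges. Each pair of vertices expects to be served by at least $2\zeta n$ edges of the image of $M$ in $H\cup L_A$, counting only connections in $H$. By Lemma~\ref{lem:azuma}, with probability $1-e^{-\Omega(n)}$ every pair is served by at least $\zeta n$ of them. By Lemma~\ref{lem:link}, with probability $1-e^{-\Omega(n)}$ the forest $L_A$ extends to a spanning linear forest of $H\cup L_A$ with at most $\zeta n/4$ paths. When both events hold, $H\cup L_A$ is pancyclic by Lemma~\ref{lem:absorb}. Lemma~\ref{lem:reduce} completes the proof.
\end{proof}

\subsection{Extremal hosts}

Here the natural choice of $A$ may have slightly fewer than $d$ vertices. We make up the shortfall with edges of $H-A$.

\begin{proof}[Proof of Theorem~\ref{thm:dense}(ii) for extremal $H$]
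Let $I$ be as in the definition. Then $|V\setminus I|\le d+\eta^4n$, and each vertex of $I$ has at least $d-\eta^4n$ neighbours in $V\setminus I$. So there are at most $2\eta^4n^2$ non-adjacent pairs between $I$ and $V\setminus I$. Let $A_0$ consist of the vertices of $V\setminus I$ with at most $\eta^2n$ non-neighbours in $I$. Then
\[
|V\setminus(I\cup A_0)|\le2\eta^2n\qquad\text{and}\qquad d-3\eta^2n\le|A_0|\le d+\eta^4n .
\]
Let $A_1$ consist of the vertices of $V\setminus(I\cup A_0)$ with at least $\eta n$ neighbours in $I$.

Start with $A=A_0\cup A_1$ and put $j=\max\{d-|A|,0\}\le3\eta^2n$. While $i=d-|A|$ is positive and some vertex outside $A$ has at least $\sqrt{in}$ neighbours outside $A$, call that vertex $a_i$ and add it to $A$. For the final set $A$, put $B=V\setminus A$ and $h=\max\{d-|A|,0\}$. The added vertices are $a_{h+1},\dots,a_j$, and $a_i$ has at least $\sqrt{in}-i\ge\sqrt{in}/2$ neighbours in $B$. Each vertex of $A_1$ has at least $\eta n/2$ neighbours in $B$.

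A vertex of $B$ has at most $\eta n+2\eta^2n$ neighbours outside $A_0$. It follows that
\begin{equation}\label{eq:complete}
\text{every vertex of $A_0$ or $B$ has at most $2\eta n$ non-neighbours in the other set.}
\end{equation}
If $h\ge1$, then $H[B]$ has minimum degree at least $h$ and maximum degree less than $\sqrt{hn}$. It therefore has a matching $M$ with at least $\sqrt{hn}/8$ edges. If $h=0$, let $M=\emptyset$.

We have $d+\bigl||A|-d\bigr|=|A|+2h<|B|$. In view of Lemma~\ref{lem:reduce}, let $L$ be a linear forest with $|B|$ vertices and $|A|+2h$ paths. Orient its paths and fix one, $P$, with at least two vertices. Let $T$ be the set of labels of the first vertices of the other paths. This is a uniformly random subset of $B$ of size at least $d-1\ge\alpha|B|$. For $i\le j$ we have $\sqrt{in}\ge i/(2\eta)$. So, by Chernoff's bound and Lemma~\ref{lem:azuma} applied to the positions of the vertices of $M$, the following hold with probability at least $1-e^{-c\sqrt n}$:
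\begin{itemize}
\item $T$ contains at least $2h$ edges of $M$;
\item each $a_i$ has at least $4i$ neighbours in $T$;
\item each vertex of $A_1$ has at least $\alpha\eta n/4$ neighbours in $T$.
\end{itemize}

Add $2h$ such edges of $M$ to $L_A$. Then take $a_{h+1},\dots,a_j$ in this order, followed by the vertices of $A_1$, and join each to two neighbours in $T$ that have not yet been used. This is possible, since at most $4(i-1)$ vertices of $T$ are used before $a_i$, and at most $16\eta^2n$ are used in all. Each operation merges two paths. We obtain exactly $|A_0|$ paths covering $V\setminus A_0$, one of which is $P$. All their ends lie in $B$, and no two vertices of $A$ are consecutive on them.

We claim that any $r$ disjoint paths in $V\setminus A_0$ with ends in $B$, where $1\le r\le|A_0|$, can be joined into a cycle using exactly $r$ vertices of $A_0$, provided that they have at least two vertices in total. Arrange the paths cyclically, leaving $r$ gaps. By~\eqref{eq:complete}, each gap can be filled by all but $4\eta n$ vertices of $A_0$, and each vertex of $A_0$ can fill all but $4\eta n$ gaps. Since $|A_0|>8\eta n$, Hall's condition holds for the gaps, and the claim follows.

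Applied to all the paths, the claim gives a Hamilton cycle. Now shorten the paths other than $P$ step by step until none is left. In one step, delete the last vertex of a path, and delete the preceding vertex too if it lies in $A$. Each step reduces the length of the cycle given by the claim by $1$ or $2$. A skipped length is obtained by deleting the last vertex of $P$ instead of making that step. This gives all lengths from $n$ down to $|V(P)|+1$, and subpaths of $P$ give the remaining ones. So $H\cup L_A$ is pancyclic.
\end{proof}

\subsection{Sparse hosts}

Fix $0<\gamma\le1$. Choose constants with $1/d_0,\alpha\ll\xi\ll1/C\ll\gamma$ and $1/\xi\in\mathbb N$. Assume that $d_0\le d\le\alpha n$ and $\delta(H)\ge(1+\gamma)d$, and put $s=\lfloor\gamma d/2\rfloor$. In this subsection, constants implicit in $O(\cdot)$ and $\Omega(\cdot)$ depend only on $\gamma$. The positive constant $c$ may also depend on $C$ and $\xi$, and may change from line to line.

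The next lemma chooses $A$. Later, an end with label $v$ will be rotated through a vertex of $\Lambda(v)$, and will be joined to $a\in A$ once its label lies in $Q(a)$.

\begin{lemma}\label{lem:prepare}
There are numbers $\theta\ge s/2$ and $\rho\in\{1,\xi^5\}$, a $d$-set $A$, a set $X\subseteq V$, and sets $\Lambda(v)\subseteq N(v)\setminus A$ for $v\in V$ and $Q(a)\subseteq N(a)\setminus A$ for $a\in A$, such that:
\begin{enumerate}[label=\textup{(\alph*)}]
\item $|X|=O(C\theta)$, each $\Lambda(v)$ has size $s$, and each vertex lies in $\Lambda(v)$ for at most $2\theta$ vertices $v\notin X$;
\item $|Q(a)|\ge\rho\theta/2$ for all $a\in A$.
\end{enumerate}
In addition, one of the following holds:
\begin{enumerate}[label=\textup{(\Roman*)}]
\item $\Sigma:=\sum_v|\{a\in A:v\in Q(a)\}|^2=O(\xi^4\rho^5\theta d^2)$;
\item $\rho=1$, and some $U\subseteq V\setminus A$ has $|U|\ge C\theta/2$, $|X\setminus U|=O(\theta)$ and $\beta_{\xi/5}(A,U)\le e^{-cd}$.
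\end{enumerate}
\end{lemma}

\begin{proof}
Let each vertex send arcs to exactly $d+2s\le2d$ of its neighbours. In this digraph, let $\Gamma^+(v)$ consist of $d$ out-neighbours of $v$ of largest in-degree, and let $\Gamma^-(v)$ consist of the other $2s$. Let $h(v)\ge1$ be the least in-degree in $\Gamma^+(v)$. List the vertices as $v_1,\dots,v_n$ with $h$ non-increasing, and let $g$ be the largest index with $h(v_g)\ge g/C$. Put $\theta=g/C$ and $D=\{v_1,\dots,v_g\}$, and let $W$ be the set of vertices of in-degree at least $\theta$. Then $\Gamma^+(v)\subseteq W$ for $v\in D$. For $v\notin D$, every vertex of $\Gamma^-(v)$ has in-degree at most $(g+1)/C\le2\theta$. Consequently,
\begin{equation}\label{eq:arcs}
\text{either $\theta\ge n/(2C)$, or at least $ns$ arcs enter vertices of in-degree at most $2\theta$.}
\end{equation}
In both cases $\theta\ge s/2$.

\emph{Case 1: for some $\rho\in\{1,\xi^5\}$, at least $Kd$ vertices have in-degree at least $\rho\theta$, where $K=(\xi\rho)^{-4}$.}
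Put $r=\lceil\rho\theta\rceil$. Fix $Kd$ such vertices $a$, each with a set $Q'(a)$ of $r$ in-neighbours, and let $A$ be a uniformly random $d$-subset of them. Put $Q(a)=Q'(a)\setminus A$. No vertex lies in more than $2d$ of the sets $Q'(a)$, so
\[
\E\,\Sigma\le dr+K^{-2}\cdot2d\cdot Kdr\le3d^2r/K.
\]
By Chernoff's bound, with probability $1-e^{-cd}$ all the sets $Q(a)$ have size at least $r/2$. Together with Markov's inequality, this gives a choice of $A$ satisfying (b) and (I).

\emph{Case 2: there is no such $\rho$.}
Then $|W|<\xi^{-4}d$, and fewer than $\xi^{-24}d$ vertices have in-degree at least $\xi^5\theta$. The second alternative in~\eqref{eq:arcs} gives
\[
ns\le2\theta\xi^{-24}d+\xi^5\theta n\le2\xi^5\theta n.
\]
So in either alternative $\theta\ge\xi^{-4}d>|W|$. Put $\rho=1$ and $U=D\setminus W$, so that $|U|\ge C\theta/2$. Choose $v\in U$ uniformly and then $a\in\Gamma^+(v)$ uniformly. The law of $(v,a)$ is $\xi^{-4}$-balanced, so Lemma~\ref{lem:sample} gives a $d$-set $A\subseteq W$ with $\beta_{\xi/5}(A,U)\le e^{-cd}$. The sets $Q(a)=N(a)\setminus A$ satisfy (b), since $\theta\ge2d$.

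In both cases, let $X'$ consist of the vertices $v\notin D$ with $|\Gamma^-(v)\cap A|>s$, and put $X=D\cup X'$. Counting arcs gives $|X'|\le2\theta d/s=O(\theta)$. Thus $|X|=O(C\theta)$, and in Case 2 we have $|X\setminus U|\le|W|+|X'|=O(\theta)$. For $v\notin X$, let $\Lambda(v)$ be any $s$ vertices of $\Gamma^-(v)\setminus A$. For $v\in X$, let it be any $s$ vertices of $N(v)\setminus A$. Then (a) holds.
\end{proof}

\begin{lemma}\label{lem:sparse}
Let $A$ be given by Lemma~\ref{lem:prepare}, and let $L$ be a linear forest with $n-d$ vertices and $d$ paths. Then $H\cup L_A$ is Hamiltonian with probability at least $1-e^{-cd}$.
\end{lemma}

\begin{proof}
We describe a process that reveals the labels of $L$ gradually, and then bound its probability of failure. Statements about $U$ apply only in case (II).

\medskip\noindent\emph{Pivots.}
Fix $\lfloor n/4\rfloor$ positions that are at distance at least $3$ in $L$ from one another, and at distance at least $2$ from the ends of the paths. These exist because $(n-5d)/3\ge n/4$. Reveal their labels, which form a uniformly random set $Z\subseteq V\setminus A$. We identify these positions with their labels and call them \emph{pivots}. Revealing the label of one further position is a \emph{draw}. Whichever position is chosen, its label is uniform among those not yet seen.

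Pivots will be \emph{reserved}, each at most once. At any moment, a label $v$ is \emph{good} if $\Lambda(v)$ contains at least $s/10$ unreserved pivots, and \emph{bad} otherwise. When a good label is drawn, it reserves four of these pivots, chosen uniformly at random. The one exception is stated in Stage 1 below.

\medskip\noindent\emph{Rotations.}
We maintain a spanning linear forest $J$ on $A\cup V(L)$. Each of its edges is either an edge of $L$ or is already known to be an edge of $H$. Initially $J$ consists of $L$ and the isolated vertices of $A$. An end of a path of $J$ is a \emph{slot} if it lies in $A$, and is \emph{free} otherwise; an isolated vertex counts twice. The numbers of slots, of free ends and of paths are initially $2d$, and they will always be equal.

Let $x$ be a free end, and let $z$ be a pivot reserved by its label. To \emph{rotate} $x$ at $z$, add the edge $xz$ and delete one of the two edges of $L$ at $z$. If $x$ and $z$ lie on the same path, we delete the edge leading towards $x$. The result is a linear forest with the same ends, except that $x$ is replaced by a neighbour of $z$. We use each pivot at most once. So, by the spacing of the pivots, both edges at $z$ are present when $z$ is used, and the label of the new end has not been drawn.

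\medskip\noindent\emph{Searches.}
A \emph{search} from a free end $x$ seeks an end whose label is \emph{accepted}, according to a rule given below. If $x$ has no label yet, draw one, and stop if it is accepted. Otherwise put the pair $(J,x)$ in a queue. Repeatedly remove a pair $(J',x')$ from the queue and apply to it, separately, the rotations at two unused pivots reserved by the label of $x'$. Each rotation gives a pair $(J'',x'')$, and we draw the label of $x''$. If it is accepted, the search stops and $J''$ becomes the new $J$. If it is not accepted but is good, the pair joins the queue.

The search \emph{dies} if the queue is exhausted, or if $x$ has to be rotated but its label has reserved no pivots. Four pivots per label suffice, because a position is removed from a queue at most twice.

\medskip\noindent\emph{The process.}
In case (I) we perform only Stage 3. In case (II) we perform all three stages.
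\begin{enumerate}[label=\textup{Stage \arabic*.},leftmargin=*]
\item Run searches until all free ends have labels in $U$, accepting a label exactly when it lies in $U$. During this stage, labels in $U$ reserve no pivots. We allow at most $t_1=16dn/(C\theta)$ draws.
\item Add edges of $H$ between $A$ and the free ends so that $J$ becomes a linear forest with at most $\xi d$ paths. Then let the label of each remaining free end reserve four pivots from its set $\Lambda(\cdot)$.
\item Repeatedly run a search from a free end. Call a slot \emph{eligible} for an end if it lies on a different path of the forest under consideration, or if that forest has only one path. Accept a label if it lies in $Q(a)$ for an eligible slot $a$, and then add the edge to $a$. We allow at most $t_2=dn/(C^2\theta)$ draws.
\end{enumerate}
Each search in Stage 3 merges two paths, except the last, which closes a Hamilton cycle. The process stops and \emph{fails} if a search dies, if a limit on draws would be exceeded, or if Stage 2 cannot be carried out. We show that each of these has probability at most $e^{-cd}$.

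\medskip\noindent\emph{Many labels remain unseen.}
Since $\theta\ge s/2$, we have $t_1+t_2\le n/10$. So at least $n/2$ labels are always unseen, and a draw produces any given label with probability at most $2/n$. Moreover, the labels seen are among the first $0.35n$ terms of a uniformly random ordering of $V\setminus A$. By Chernoff's bound, with probability $1-e^{-cd}$,
\begin{equation}\label{eq:unseen}
\text{at least half of each $Q(a)$, and at least half of $U$, always remains unseen.}
\end{equation}

\medskip\noindent\emph{Few labels become bad.}
Fix $u\in V$. With probability $1-e^{-cd}$, the set $\Lambda(u)$ contains at least $s/5$ pivots. A good label reserves any given pivot with probability at most $40/s$. By (a), the conditional probability that a draw causes a reservation in $\Lambda(u)$ is therefore at most
\[
\frac2n\Bigl(|X|+s\cdot2\theta\cdot\frac{40}s\Bigr)=O(C\theta/n).
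\]
In Stage 1 we may replace $X$ by $X\setminus U$, which improves the bound to $O(\theta/n)$. Summed over all permitted draws, these bounds total
\[
t_1\cdot O(\theta/n)+t_2\cdot O(C\theta/n)=O(d/C).
\]
So with probability $1-e^{-cd}$, at most $s/100$ draws cause a reservation in $\Lambda(u)$. Stage 2 reserves at most $4\xi d\le s/100$ further pivots. Since $s/5-5s/100\ge s/10$, the label $u$ is ever bad with probability at most $e^{-cd}$. By Markov's inequality there is $\beta=e^{-cd}$, with a smaller $c$, such that with probability at least $1-2\beta$,
\begin{equation}\label{eq:bad}
\text{at most $\beta n$ labels in all, and at most $\beta|U|$ labels in $U$, are ever bad.}
\end{equation}
It now suffices to bound the probability that the process fails while~\eqref{eq:unseen} and~\eqref{eq:bad} have not been violated.

\medskip\noindent\emph{No search dies.}
Each draw is bad with conditional probability at most $2\beta$. So the probability that some original end of $L$ receives a bad label is at most $4d\beta$. If a queue is exhausted after $i$ pairs have been removed, then exactly $i+1$ of the $2i$ resulting draws were bad. For a given search this has probability at most $\sum_{i\ge1}4^i(2\beta)^{i+1}\le\beta$. There are at most $4d$ searches.

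\medskip\noindent\emph{Stages 1 and 2 succeed.}
In Stage 1, each draw is accepted with conditional probability at least $C\theta/(4n)$. As $t_1C\theta/(4n)=4d$, the at most $2d$ acceptances needed occur within $t_1$ draws with probability $1-e^{-cd}$.

Stage 1 uses no information about an accepted label beyond its membership of $U$. Condition on a completed run of this stage, including $Z$, but with the identities of the accepted labels concealed. This determines $J$, as a forest on positions, and the current set of bad labels. The free ends are then labelled by a uniformly random injection into $U\setminus Z$.

By Lemma~\ref{lem:link}, the edges needed in Stage 2 exist except with conditional probability at most $20\beta_{\xi/5}(A,U\setminus Z)/\xi$. Since $Z$ is uniformly random, a uniformly random subset of $U\setminus Z$ of a given size is a uniformly random subset of $U$ of that size. So, averaged over the sets $Z$ with $|U\setminus Z|\ge|U|/2$, this failure probability is at most $20\beta_{\xi/5}(A,U)/\xi\le e^{-cd}$.

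Under the same conditioning, each accepted label is bad with probability at most $2\beta$. So with probability at least $1-4d\beta$ they are all good. The reservations in Stage 2 can then be made greedily, because $4\xi d\le s/10$.

\medskip\noindent\emph{Stage 3 succeeds.}
The path containing a free end has at most one slot, so an eligible slot always exists. By (b) and~\eqref{eq:unseen}, each draw is accepted with conditional probability at least $\rho\theta/(4n)$. We have
\[
\frac{t_2}2\cdot\frac{\rho\theta}{4n}=\frac{\rho d}{8C^2}\ge2\xi\rho d.
\]
Hence, once at most $\xi\rho d$ slots remain, another $t_2/2$ draws complete the cycle with probability $1-e^{-cd}$. This settles case (II).

In case (I), suppose that more than $\xi\rho d$ slots remain. The eligible slots then include at least $\xi\rho d/4$ distinct vertices $a$. Each has at least $\rho\theta/4$ unseen labels in $Q(a)$. By Cauchy--Schwarz and (I), the number of unseen labels that would be accepted is at least
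\[
\frac1\Sigma\Bigl(\frac{\xi\rho d}4\cdot\frac{\rho\theta}4\Bigr)^2=\Omega(\theta/\xi^2).
\]
So each draw is accepted with conditional probability $\Omega(\theta/(\xi^2n))$. Multiplying by $t_2/2$ gives $\Omega(d/(C\xi)^2)\ge4d$. Thus, with probability $1-e^{-cd}$, the first $t_2/2$ draws reduce the number of slots to at most $\xi\rho d$, and the previous paragraph applies.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:all}]
We may assume that $\gamma\le1$. Let $\alpha$ be as in this subsection. If $d\le\alpha n$, apply Lemmas~\ref{lem:sparse} and~\ref{lem:reduce}. If $(1+\gamma)d\ge n/2$, then $H$ itself is Hamiltonian by Dirac's theorem. Otherwise $\alpha n\le d\le(1/2-\gamma/4)n$, and Theorem~\ref{thm:dense}(ii) applies.
\end{proof}

\section{Concluding remarks}\label{sec:concluding}

Theorems~\ref{thm:dense} and~\ref{thm:all} reduce the minimum-degree problem for any exchangeable perturbation to a computation of path covers. For example, if $\cR$ is $2$-regular, then $\pc(\cR-A)-|A|$ is the number of cycles that avoid $A$ minus the number of edges inside $A$. For a random $2$-regular graph these two quantities balance at $|A|=(1+o(1))\sqrt{n\log n/2}$, which is the threshold of Dragani\'c and Keevash~\cite{DK}.

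The comparison with $K_{d,n-d}$ cannot hold without qualification. Let $H$ consist of two disjoint cliques of order $n/2$. If $\cR$ is a uniformly random copy of $H$, then $q_{\cR}(d)=1$ for all $2\le d\le n/2$, but $H\cup\cR$ is disconnected with positive probability. So some error term is necessary. If instead $\cR$ is a random spanning star and $d=n/2-1=\delta(H)$, then $q_{\cR}(d)>1/2$, while $H\cup\cR$ always has a cut vertex. So the exact comparison fails at the very top of the range.

When $d/n$ tends to $0$ or to $1/2$, we have proved the comparison only with the factor $1+\gamma$ of Theorem~\ref{thm:all}. We do not know whether this factor can be removed.

\begin{question}
Suppose that $d\to\infty$ and $n-2d\to\infty$. Does every exchangeable $\cR$ and every $H$ with $\delta(H)\ge d$ satisfy $\Prob(H\cup\cR\text{ is Hamiltonian})\ge q_{\cR}(d)-o(1)$?
\end{question}

\end{document}
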